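\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathsf E}
\newcommand{\FF}{\mathsf F}
\newcommand{\eps}{\epsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}_\pi}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\baselineskip=16pt
\title[Descendent series for flags of quotients]{Rationality of descendent series for flags of quotients on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flags of torsion quotients of a trivial bundle on a nonsingular projective surface have moduli spaces with virtual fundamental classes. We prove that their descendent series, which have one variable for each step of the flag, are rational functions for every surface, every rank and all curve classes. Flags with one step give the statement conjectured by Johnson, Oprea and Pandharipande. When $p_g=0$, we treat flags of arbitrary ranks. The descendent series then lie in an explicit field of algebraic functions, which we show to be the smallest possible. This determines the rank vectors for which rationality holds.
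\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
Let $X$ be a nonsingular connected projective surface over $\CC$ with canonical class $K$. The torsion quotients of $\CC^N\otimes\OO_X$ with $c_1=\beta$ and $\chi=n$ form a Quot scheme with a virtual class. Johnson, Oprea and Pandharipande \cite{JOP} integrate tautological Chern characters against the total Chern class of the virtual tangent bundle and sum over $n$. For simply connected $X$, they conjecture that the resulting {\it descendent series} is rational. Rationality has been established
\begin{itemize}
\item[(i)] for $\beta=0$ in \cite{JOP},
\item[(ii)] for $N=1$ and $X$ simply connected in \cite{JOP},
\item[(iii)] for $p_g>0$ in \cite{AJLOP}, following the work \cite{L,OP} on virtual Euler characteristics.\footnote{We understand that a wall-crossing treatment of the remaining case $p_g=0$ has been announced by R.~Anderson. We have not checked it and do not use it.}
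\end{itemize}
Here we replace the quotient by a flag of any length, so that the series has several variables. We also allow quotients of positive rank.

\subsection{Flag schemes and descendent series}
Fix $r\geq1$ and a vector $s=(s_1,\ldots,s_{r+1})$ of non-negative integers with sum $N$ and $s_{r+1}>0$. The projective scheme $\Flag_X(s,\beta,n)$ parameterizes flags of subsheaves
$$\CC^N\otimes\OO_X=S_0\supset S_1\supset\cdots\supset S_r\supset S_{r+1}=0$$
with $\mathrm{rank}\,(S_{a-1}/S_a)=s_a$, for which the quotients $Q_a=S_0/S_a$ satisfy
$$c_1(Q_a)=\beta_a\,,\qquad \chi(Q_a)=n_a\,,\qquad 1\leq a\leq r\,.$$
We will see that the natural obstruction theory is perfect in two situations:
\begin{itemize}
\item $s=(0,\ldots,0,N)$, so all the quotients are torsion, and $X$ is arbitrary,
\item $p_g=0$ and $s$ is arbitrary.
\end{itemize}
For $r=1$, both appear in \cite{OP}.

Let $\pi$ always denote projection along $X$. A class $\alpha\in K^0(X)$ gives tautological classes $\alpha^{[a]}=\mathbf R\pi_*(\mathcal Q_a\otimes\alpha)$. Choose classes $\alpha_l$, steps $a_l$ and degrees $k_l$ for $1\leq l\leq\ell$. The descendent series is
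\begin{equation}\label{Z}
Z_{X,s,\beta}=\sum_{n\in\mathbb Z^r}q_1^{n_1}\cdots q_r^{n_r}\int_{[\Flag_X(s,\beta,n)]^\vir}\ \prod_{l=1}^{\ell}\mathsf{ch}_{k_l}\big(\alpha_l^{[a_l]}\big)\cdot c(T^\vir)\,.
\end{equation}
It belongs to $\QQ[[q]][q^{-1}]$, where $q=(q_1,\ldots,q_r)$ and all $q_a$ are inverted.

\subsection{Rationality}
\begin{theorem}\label{t1}
Let $X$ be any nonsingular projective surface, and let $s=(0,\ldots,0,N)$. For all $N$, $r$ and $\beta$, every descendent series $Z_{X,s,\beta}$ is the expansion of a rational function of $q_1,\ldots,q_r$.
\end{theorem}

The case $r=1$ contains Conjectures 1 and 2 of \cite{JOP}. Longer flags are towers of relative Quot schemes, but the steps interact. For instance, the virtual Euler characteristics of the nested Hilbert schemes of points ($N=1$, $\beta=0$) have generating series
\begin{equation}\label{nested}
\left[\prod_{a=1}^r\frac{(1-u_a)^2}{1-2u_a}\cdot\prod_{a<c}\left(1+\frac{u_au_c}{1-2u_a}\right)\right]^{K^2},\qquad u_a=q_a\cdots q_r\,.
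\end{equation}
The formula for all $N$ is in Section \ref{example}.

\subsection{Quotients of positive rank}
For $1\leq a<b\leq r+1$, set
$$\mu_{ab}=s_b-s_a\,,\qquad \nu_{ab}=s_a+\ldots+s_{b-1}\,,\qquad q_{ab}=q_a\cdots q_{b-1}\,.$$
We call $(a,b)$ an {\it ascent} if $\mu_{ab}>0$. For an ascent, the polynomial
\begin{equation}\label{poly}
z^{\mu_{ab}}(z-1)^{\nu_{ab}}-q_{ab}\,(z+1)^{\mu_{ab}+\nu_{ab}}
\end{equation}
has a set $\Sigma_{ab}$ of $\mu_{ab}$ roots which tend to $0$ with $q_{ab}$. Their elementary symmetric functions are algebraic power series. Let $\FF_s$ be the finite extension of $\QQ(q)$ generated by these series for all ascents.

\begin{theorem}\label{t2}
Let $p_g(X)=0$. For all $s$ and $\beta$, every descendent series $Z_{X,s,\beta}$ lies in $\FF_s$.
\end{theorem}

No smaller field will do, even without descendent insertions.

\begin{theorem}\label{t3}
Let $p_g(X)=0$ and $\beta=0$. The series of virtual Euler characteristics generates $\FF_s$ over $\QQ(q)$ if
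\begin{itemize}
\item[(i)] $\chi(\OO_X)=0$ and $K^2\neq0$, or
\item[(ii)] $\chi(\OO_X)=1$ and $K^2$ avoids a finite set depending only on $s$.
\end{itemize}
\end{theorem}

Case (ii) includes the blowups of $\mathbb P^2$ at sufficiently many points. The polynomial \eqref{poly} is irreducible over $\QQ(q)$, since it is linear in $q_{ab}$ with coprime coefficients. So $\FF_s=\QQ(q)$ exactly when $\nu_{ab}=0$ for every ascent. Consequently, {\it the descendent series of type $s$ are rational on all surfaces with $p_g=0$ if and only if}
$$s=(s_1,\ldots,s_p,0,\ldots,0,s_{r+1})\quad\text{with}\quad s_1\geq\ldots\geq s_p\geq s_{r+1}$$
for some $0\leq p\leq r$. Complete flags are an example.

\subsection{Methods}
We begin as in \cite{JOP,L,OP} with torus localization. The fixed loci are nested Hilbert schemes, whose virtual classes were constructed in \cite{GSY} and calculated in \cite{GT}. The compactified Jacobians of \cite{JOP} are not used. Instead, universality \cite{EGL} moves the problem to $\CC^2$, in the manner of \cite{GNY}.

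On $\CC^2$, the main tool is the regularity of Nekrasov's $qq$-characters \cite{N}, of which we prove the case we need. Such equations are solved order by order in random matrix theory, see \cite{BGG}, and recovering the free energy by homogeneity is familiar from \cite{EO}. We find that the fixed loci contribute rational functions of the roots of explicit polynomials. A local monodromy argument then shows that the answer is symmetric in these roots.

\section{Descendent series of flag schemes: Theorems \ref{t1} and \ref{t2}}

\subsection{Obstruction theory}
The derived structure on the flag scheme \cite{MPR} induces an obstruction theory with
$$T^\vir=\mathrm{Cone}\Big(\bigoplus_{a=1}^r\RHom(\mathcal S_a,\mathcal S_a)\to\bigoplus_{a=1}^r\RHom(\mathcal S_a,\mathcal S_{a-1})\Big)\,.$$
At a given flag, $H^{-1}$ vanishes because the maps $S_a\to S_{a-1}$ are injective. By Serre duality, $H^2$ is dual to the space of tuples of maps
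$$g_a:S_{a-1}\to S_a\otimes K\,,\qquad g_a|_{S_a}=g_{a+1}\,,\qquad g_r|_{S_r}=0\,.$$
Such a tuple is determined by a map $S_0\to S_0\otimes K$ which kills $S_r$. This map is zero if $S_r$ has rank $N$ or if $p_g=0$. In both cases, the obstruction theory is perfect.

We assume from now on that we are in one of these cases, and we prove $Z_{X,s,\beta}\in\FF_s$. This gives both theorems, since $\FF_{(0,\ldots,0,N)}=\QQ(q)$. On a surface, the Chern character of any class is a $\QQ$-linear combination of those of line bundles. We may therefore take the $\alpha_l$ to be line bundles.

\subsection{Fixed loci}\label{fixed}
Let the diagonal torus act on $\CC^N$ with weights $w_1,\ldots,w_N$. A fixed flag determines a partition $I=(I_1,\ldots,I_{r+1})$ of $\{1,\ldots,N\}$ with $|I_b|=s_b$. Writing $b(i)=b$ for $i\in I_b$, the flag is
$$S_a=\bigoplus_{b(i)>a}S_{ia}\,,\qquad S_{i0}=\OO_X\,,\qquad S_{ia}=I_{Z_{ia}}(-D_{i1}-\ldots-D_{ia})\,.$$
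The $D_{ia}$ are effective divisors, and $Z_{ia}$ has finite length $m_{ia}$. For given $\beta$, there are finitely many possibilities for the classes of the divisors. Once these are fixed, $n_a-\sum_im_{ia}$ is constant. In particular, the exponents in \eqref{Z} are bounded below.

By virtual localization \cite{GP}, $Z_{X,s,\beta}$ is the value at $w=0$ of
$$Z^{\mathrm{eq}}=\sum_IZ_I\ \in\ \QQ[[w,q]][q^{-1}]\,,\qquad Z_I\in\QQ(w)[[q]][q^{-1}]\,,$$
where $Z_I$ collects the fixed loci of type $I$.

For two families $A,B$ of twisted ideal sheaves of points, of colengths $m,m'$, let
$$\EE(A,B)=\RHom(\det A,\det B)-\RHom(A,B)\,.$$
This is the class of rank $m+m'$ studied in \cite{CO}. We write $c_{\mathrm{top}}$ for its Chern class of degree $m+m'$. The nested Hilbert scheme of inclusions $A=I_Z(-D)\subset B=I_{Z'}$ has virtual tangent class
$$TX^{[m']}+\RHom(A,B)-\RHom(A,A)\,.$$
The comparison theorem of \cite{GT} states that, on any surface, its virtual class pushes forward to
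$$c_{\mathrm{top}}(\EE(A,B))\cap\big([X^{[m]}\times X^{[m']}]\times[\mathsf{Hilb}_{[D]}]^\vir\big)\,,$$
where $\mathsf{Hilb}_{[D]}$ is the Hilbert scheme of divisors with the virtual class of \cite{DKO}.

Our fixed loci are fiber products of these schemes over Hilbert schemes of points. Gysin pullback along the diagonals gives them a virtual class whose tangent class is the fixed part of $T^\vir$. By \cite{S}, a virtual class on a projective scheme depends only on the tangent class, so this is the class required for localization.

Let $H$ be a connected component of $\prod\mathsf{Hilb}_{[D_{ia}]}$, and let
$$M_{ia}=K-[\mathcal D_{ia}]\in H^2(X\times H)\,.$$
We use the multiplicative classes defined by
$$\varphi(x)=\frac x{1+x}\,,\qquad f_{ij}(x)=\varphi(w_j-w_i+x)\ \text{ for }i\neq j\,,\qquad f_{ii}(x)=\frac{\varphi(x)}x\,.$$
Introduce variables $y_l$ with $y_l^2=0$, and form the series
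\begin{multline}\label{G}
G=\sum_{m}\prod_{i,a}q_a^{m_{ia}}\int_{\prod X^{[m_{ia}]}}\ \prod_{i,a}c_{\mathrm{top}}\big(\EE(\mathcal S_{ia},\mathcal S_{i,a-1})\big)\cdot\prod_{i,j,a}\frac{f_{ij}\big(\EE(\mathcal S_{ia},\mathcal S_{j,a-1})\big)}{f_{ij}\big(\EE(\mathcal S_{ia},\mathcal S_{ja})\big)}\\
\cdot\exp\Big(\sum_{l,i}y_l\,\mathsf{ch}_{k_l}\big(\EE(\OO,\mathcal S_{ia_l}\otimes\alpha_l)\otimes e^{w_i}\big)\Big)
\end{multline}
with coefficients in $H^*(H)\otimes\QQ(w)[y]$. Any class $\EE$ involving a sheaf $\mathcal S_{ia}$ with $a\geq b(i)$ is omitted. The remaining factors in the localization formula are pulled back from $H$ and do not depend on $m$. Hence $Z_I$ is a finite $\QQ(w)[q^{\pm1}]$-linear combination of components of the series $G$.

\subsection{The roots}
For $a<b$, define
$$R_{ab}(z)=\prod_{c=a}^{b-1}\frac{\prod_{j\in I_{c+1}}\varphi(z-w_j)}{\prod_{j\in I_c}\varphi(w_j-z)}\,.$$
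The numerator of $R_{ab}-q_{ab}$ is
$$\mathsf P_{ab}=\prod_{j\in I_b}(z-w_j)\!\!\prod_{a\leq b(j)<b}\!\!(z-w_j-1)\ -\ q_{ab}\prod_{j\in I_a}(z-w_j)\!\!\prod_{a<b(j)\leq b}\!\!(z-w_j+1)\,.$$
For $i\in I_b$, let $z_{ia}\in\QQ(w)[[q]]$ be its root with constant term $w_i$. We call these the roots of {\it type} $(a,b)$. By Hensel's lemma,
$$\mathsf W_{ab}(z)=\prod_{i\in I_b}(z-z_{ia})$$
is the unique monic factor of $\mathsf P_{ab}$ in $\QQ[[w,q]][z]$ which reduces to $z^{s_b}$ at $w=q=0$.

\begin{proposition}\label{p1}
All components of $G$, and therefore the series $Z_I$, lie in the field $\mathsf L_I$ generated over $\QQ(w,q)$ by the roots $z_{ia}$.
\end{proposition}

Proposition \ref{p1} is proven in Sections \ref{s2} and \ref{s3}. We first derive the two theorems from it.

\subsection{Symmetry}
\begin{lemma}\label{sym}
The series $Z_I$ is a rational function of $w$, $q$ and the coefficients of the polynomials $\mathsf W_{ab}$.
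\end{lemma}

\proof Fix distinct $i,j\in I_b$. Let $\mathfrak o\subset\QQ(w)$ be the discrete valuation ring of the hyperplane $w_i=w_j$, and consider the subtorus defined by this hyperplane. Prescribing the ranks of the summands according to $I$ selects an open and closed subscheme $Y$ of the fixed locus of the subtorus. The points of $Y$ fixed by the full torus are the flags of type $I$. By localization on $Y$, a coefficient of $Z_I$ is an equivariant integral over the proper scheme $Y$. The weights of the virtual normal bundle of $Y$ do not vanish on the hyperplane, so this integral is a power series in $w_i-w_j$. Hence
$$Z_I\in\mathfrak K=\Frac\mathfrak o[[q]]\,.$$

By Hensel's lemma, $\mathfrak o[[q]]$ contains all roots $z_{i'c}$ with $i'\neq i,j$. It also contains $z_{ia}+z_{ja}$ and $z_{ia}z_{ja}$ for $a<b$. Modulo $w_i-w_j$, the equation $\mathsf P_{ab}=0$ near $w_i$ reads $(z-w_i)^2=q_{ab}\cdot\text{unit}$. Therefore
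$$(z_{ia}-z_{ja})^2\equiv q_a\cdots q_{b-1}\cdot\text{unit}\pmod{w_i-w_j}\,.$$
Take the product of these discriminants over a nonempty set of indices $a$. In its reduction, the variable $q_a$ with the smallest index has exponent $1$. Since $\mathfrak o[[q]]$ is normal, the product is not a square in $\mathfrak K$.

It follows that, for each $a<b$, there is an automorphism of $\mathfrak K\cdot\mathsf L_I$ over $\mathfrak K$ which exchanges $z_{ia}$ with $z_{ja}$ and fixes all other roots. It preserves $\mathsf L_I$ and fixes $Z_I$. As $i,j,a$ vary, these automorphisms generate all permutations of the roots which preserve types. The invariants are the rational functions in the statement. \qed

\subsection{The nonequivariant limit}\label{limit}
At $w=0$, we have $\mathsf W_{ab}=z^{s_a}\prod_{\xi\in\Sigma_{ab}}(z-\xi)$ for an ascent, and $\mathsf W_{ab}=z^{s_b}$ otherwise. This polynomial is defined over $\FF_s$ and is coprime to its cofactor in $\mathsf P_{ab}|_{w=0}$. Let $\FF'=\Frac\QQ[[q]]$. Existence in Hensel's lemma over $\FF_s[[w]]$, together with uniqueness over $\FF'[[w]]$, gives
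$$\mathsf W_{ab}\in\FF_s[[w]][z]\,.$$
By Lemma \ref{sym}, there are $A,B\in\FF_s[[w]]$ with $B\neq0$ such that $B\cdot Z^{\mathrm{eq}}=A$ in $\FF'[[w]]$. Apply an $\FF_s$-linear projection $\mathrm{pr}:\FF'\to\FF_s$ to each coefficient. We obtain $B\cdot\mathrm{pr}(Z^{\mathrm{eq}})=A$, so $Z^{\mathrm{eq}}\in\FF_s[[w]]$. Setting $w=0$ proves Theorems \ref{t1} and \ref{t2}. \qed

\section{Contributions of the fixed loci: Proposition \ref{p1}}\label{s2}

\subsection{Strategy}
The argument has three parts:
\begin{itemize}
\item[(i)] $G$ is determined by the corresponding equivariant series of $\CC^2$,
\item[(ii)] we describe the series of a single chain $S_{i0}\supset S_{i1}\supset\cdots$ on $\CC^2$ with arbitrary tautological weights,
\item[(iii)] the remaining factors contribute finitely many corrections in each degree.
\end{itemize}

\subsection{Universality}
Give the coordinate functions of $\CC^2$ the weights $\eps_1,\eps_2$. On $\CC^2$, we then have $K=\eps_1+\eps_2$ and $c_2=\eps_1\eps_2$, and $\int_{\CC^2}$ is division by $\eps_1\eps_2$.

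Consider line bundles on $X\times H$ with first Chern classes $\xi_1,\ldots,\xi_n$, and a product of Hilbert schemes of points of $X$. Take an integrand which is a product of classes $c_{\mathrm{top}}(\EE(A,B))$ and $f(\EE(A,B))$. Here each $f$ is an invertible power series over a $\QQ$-algebra, and $A,B$ are universal ideal sheaves or $\OO$, twisted by monomials in $K$ and the line bundles. Let $G$ be the generating series of its integrals. The series \eqref{G} is of this kind.

\begin{lemma}\label{univ}
There is a power series $U$ in $q$, $K$, $c_2$ and the $\xi_i$ such that
$$G=\exp\int_XU$$
for all $(X,H)$ as above, and also for $X=\CC^2$ with equivariant line bundles.
\end{lemma}

\proof By Grothendieck--Riemann--Roch, each homogeneous part of the integrand is a polynomial in classes $\pi_*(\cdots)$ built from $K$, $c_2$, the $\xi_i$ and Chern characters of universal ideal sheaves. A product of such classes is a single pushforward along a power of $X$.

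We run the recursion of \cite[Sections 1 and 3]{EGL}. The scheme $X^{[m,m+1]}=\mathbb P(\mathcal I_m)$ is proper of degree $m+1$ over $X^{[m+1]}$, and on it $\mathcal I_{m+1}=\mathcal I_m-\OO(1)\otimes\OO_\Delta$. The class $c_1(\OO(1))^i$ pushes forward to $(-1)^ic_i(-\mathcal I_m)$ on $X^{[m]}\times X$. These identities hold equivariantly and after taking the product with $H$. They remove the points one at a time, leaving only diagonals in a power of $X$. Thus each homogeneous part of each $q$-coefficient of $G$, and hence of $\log G$, is a universal polynomial in the classes $\kappa_u=\int_Xu$. Here $u$ runs over the monomials in $K$, $c_2$ and the $\xi_i$.

Now let $X$ be a disjoint union of copies of $\CC^2$ with independent weights. At a fixed point, $\EE(A,B)$ is an actual representation \cite{CO}, so $G$ is multiplicative under disjoint union. The functions $u/\eps_1\eps_2$ are linearly independent, so the values of any finite set of $\kappa_u$ on these surfaces are Zariski dense. The polynomials giving $\log G$ are therefore additive, hence linear. \qed

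\subsection{Chains of partitions}\label{chains}
Let $M_1,\ldots,M_r$ be variables, and put $h_a=M_1+\ldots+h_a$. Let $\lambda=(\lambda^1,\ldots,\lambda^r)$ be a tuple of partitions, and set $\lambda^0=\emptyset$. We identify the box $(i,j)$ of $\lambda^a$ with its weight
$$x=h_a+(i-1)\eps_1+(j-1)\eps_2\,.$$
With $*$ denoting the dual, define the characters
$$\Pi=(1-e^{\eps_1})(1-e^{\eps_2})\,,\qquad B_a=\sum_{x\in\lambda^a}e^x\,,\qquad \mathsf S_a=e^{h_a}-\Pi B_a\,.$$
The sheaf at step $a$ of a chain has character $e^{-aK}\mathsf S_a$ at the origin. For sheaves at steps $a$ and $c$, possibly of different chains, $\EE$ has character
\begin{equation}\label{char}
e^{(a-c)K}\left(e^{-h_a}B_c+e^{h_c-K}B_a^*-\Pi^*B_a^*B_c\right).
\end{equation}
Within one chain, write $E_a$ for the case $c=a-1$. Write $T_a$ for the case $c=a$, which is the tangent space of the Hilbert scheme.

Let $\mathsf R=\QQ[t_{a,n}][[q]]$ and $\psi_a(x)=q_a\exp\big(\sum_{n\geq1}t_{a,n}x^n\big)$. The {\it chain series} is
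$$\mathsf C=\sum_\lambda\wt(\lambda)\,,\qquad \wt(\lambda)=\prod_{a=1}^r\frac{\mathsf e(E_a)}{\mathsf e(T_a)}\prod_{x\in\lambda^a}\psi_a(x)\,.$$
By Lemma \ref{univ},
$$V=\eps_1\eps_2\log\mathsf C\in\mathsf R[[K,c_2,M]]\,.$$
Let $V_d$ be its part of degree $d$ in $(\eps,M)$.

For $\theta(x)=\sum\theta_nx^n$, define the {\it variation}
$$\delta_{a,\theta}=\theta_0\,q_a\frac\partial{\partial q_a}+\sum_{n\geq1}\theta_n\frac\partial{\partial t_{a,n}}\,.$$
It multiplies $\wt(\lambda)$ by the box sum $\sum_{x\in\lambda^a}\theta(x)$. Let $\langle\,\cdot\,\rangle$ denote the average with weights $\wt(\lambda)/\mathsf C$. The joint cumulants of box sums are then the iterated variations of $V/\eps_1\eps_2$.

Put $p_a=\psi_a\cdots\psi_r$. Let $x_a\in\mathsf R$ be the solution of $x=p_a(x)$ vanishing at $q=0$, and let $x_0=0$. The differences of $x_0,\ldots,x_r$ are units of $\mathsf R[q^{-1}]$. Take the $\QQ$-algebra generated by all $x_c$ and $\psi_a^{(n)}(x_c)$, and invert those of its elements which are units of $\mathsf R[q^{-1}]$. We call the result $\JJ$.

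A linear form in $\theta$ is {\it local} if it is a finite $\JJ$-linear combination of the values $\theta^{(n)}(x_c)$. For $1\leq c\leq a$, we have
$$\delta_{a,\theta}\,x_c=\frac{x_c\,\theta(x_c)}{1-p_c'(x_c)}\,,$$
and the other $x_c$ do not vary. So the variation of any element of $\JJ$ is local.

\begin{proposition}\label{p2}
We have $V_0=0$ and
\begin{equation}\label{V1}
\delta_{a,\theta}V_1=-\sum_{c=1}^aM_c\int_0^{x_c}\theta(x)\,dx\,.
\end{equation}
In degree $2$,
\begin{multline}\label{V2}
V_2=\sum_a\left[\frac{M_a(M_a+K)}2\log\big(1-p_a'(x_a)\big)+\frac{M_a(M_a-K)}2\log\frac{p_a(0)}{x_a}\right]\\
+\sum_{a<c}\left[M_aK\log\Big(1-\frac{p_a(x_a)}{p_c(x_a)}\Big)-M_aM_c\log\frac{x_c-x_a}{p_c(0)}\right].
\end{multline}
For $d\geq3$, the coefficients of $V_d$ lie in $\JJ$.
\end{proposition}

The proof is given in Section \ref{s3}. Proposition \ref{p2} implies that, with the single exception of \eqref{V1}, every iterated variation of every $V_d$ is a finite sum of products of local forms in its arguments.

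\subsection{Proof of Proposition \ref{p1}}\label{graphs}
We calculate $U=\eps_1\eps_2\log G$ on $\CC^2$. The fixed points consist of a chain of length $b(i)-1$ for each $i$.

Substitute \eqref{char} into the factors $f_{ij}(\EE)$ of \eqref{G}. As a first approximation, replace \eqref{char} by $B_c+B_a^*$. The product over $a$ telescopes, and a box $x$ at step $a$ of chain $i$ receives the weight
$$\psi_{ia}(x)=q_a\,\frac{\prod_{j\in I_a}f_{ij}(-x)}{\prod_{j\in I_{a+1}}f_{ji}(x)}\,.$$
This is a specialization of Section \ref{chains}, after rescaling the $q_a$. For $b=b(i)$,
\begin{equation}\label{pR}
p_{ia}(x)=\frac{q_{ab}\,x}{R_{ab}(w_i+x)}\,,\qquad x_{ia}=z_{ia}-w_i\,.
\end{equation}
The specialization therefore maps $\JJ$ into $\mathsf L_I$.

We now have $G=\prod_i\mathsf C_i\cdot\langle\exp\Phi\rangle$, where the average is over the $N$ independent chains and $\Phi$ is the logarithm of the omitted factors. Let $g$ stand for any of the series $g_{ij}=\log(f_{ij}/f_{ij}(0))$. By Taylor expansion of \eqref{char}, $\Phi$ is a sum of terms of three kinds:
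\begin{itemize}
\item[(A)] a box sum $\sum_xg^{(n)}(\pm x)$ times a form of degree $n\geq1$ in $(\eps,M)$,
\item[(B)] a double box sum $\eps_1\eps_2\sum_{x,x'}g^{(n+2)}(x'-x)$ times a form of degree $n\geq0$ in $\eps$,
\item[(C)] $y_l$ times the box sum of a polynomial in $x$, $w$, $K$ and $c_1(\alpha_l)$.
\end{itemize}
The formula for cumulants of products \cite{LS} writes $\log\langle\exp\Phi\rangle$ as a sum over connected graphs. Terms (B) are edges, and terms (A) and (C) are legs. Each vertex carries the joint cumulant of the box sums attached to it. This vanishes unless they belong to one chain, and is then a variation of $V/\eps_1\eps_2$.

Since $V_0=0$, a graph with $v$ vertices, $e$ edges and $k$ legs of kind (A) contributes to $U$ only in degrees at least
$$v+2(e-v+1)+k\,.$$
There are at most $\ell$ legs of kind (C). So each coefficient of $U$ receives finitely many contributions.

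All derivatives of $g$ of positive order are rational functions, and local forms take values in $\mathsf L_I$ on them. An integration occurs only at a vertex of valence $1$ which carries $V_1$. Integrating a term (C), a term (A) with $n\geq2$, one end of a term (B), or both ends of a term (B) with $n\geq1$, again produces a rational function. Two cases remain: a single leg (A) with $n=1$, and a single edge (B) with $n=0$. Both have degree exactly $2$ and do not involve $y$.

We evaluate these two cases by \eqref{V1}. For the factor $f_{ij}(\EE(\mathcal S_{ia},\mathcal S_{jc}))$, their sum is
\begin{multline}\label{inter}
\sum_{a'\leq a,\ c'\leq c}M_{ia'}M_{jc'}\,g_{ij}(x_{jc'}-x_{ia'})\\
-(a-c)\sum_{c'\leq c}KM_{jc'}\,g_{ij}(x_{jc'})+(a-c-1)\sum_{a'\leq a}KM_{ia'}\,g_{ij}(-x_{ia'})\,.
\end{multline}

Return now to the projective surface $X$. The terms of $U$ of degree less than $2$ integrate to zero. The terms which have degree greater than $2$, or which involve $y$, integrate to nilpotent elements of $H^*(H)\otimes\mathsf L_I[y]$. What is left is a signed sum of the expressions \eqref{V2} and \eqref{inter}. The intersection numbers $M_{ia}M_{jc}$, $KM_{ia}$ and $M_{ia}(M_{ia}\pm K)/2$ are integers, so the exponential of its integral lies in $\mathsf L_I$. Lemma \ref{univ} completes the proof. \qed

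\section{The chain series: Proposition \ref{p2}}\label{s3}

\subsection{Adding a box}
For $0\leq a\leq r$, let
$$Y_a(z)=\mathsf e(e^z\mathsf S_a^*)=(z-h_a)\prod_{x\in\lambda^a}\Big(1+\frac{\eps_1\eps_2}{(z-x)(z-x-K)}\Big)\,,$$
and let $Y_{r+1}=1$. After cancellation, $Y_a$ has simple zeros at the addable boxes of $\lambda^a$, and simple poles at $x+K$ for the removable boxes $x$.

Let $\lambda^+$ be obtained by adding a box $x$ to $\lambda^a$. The characters $E_a$, $E_{a+1}$ and $T_a$ increase by
$$e^{-x}\,\mathsf S_{a-1}\,,\qquad e^{x+K}\,\mathsf S_{a+1}^*\,,\qquad e^x\,\mathsf S_a^*+e^{-x-K}\,\mathsf S_a^+\,.$$
The zero weights in the last expression cancel. Hence
\begin{equation}\label{add}
\frac{\wt(\lambda^+)}{\wt(\lambda)}=-\frac{\psi_a(x)\,Y_{a-1}(x)\,Y_{a+1}(x+K)}{Y_a'(x)\cdot\Res_{z=x}Y_a^+(z+K)}\,.
\end{equation}

We will also need the following vanishing.
\begin{itemize}
\item[($\star$)] If $M_a\in\{0,-\eps_1\}$ and some box of $\lambda^a$ has the weight of an addable box of $\lambda^{a-1}$, then $\mathsf e(E_a)=0$.
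\end{itemize}
Indeed, $\mathsf e(E_a)$ is a polynomial times $\prod_{x\in\lambda^a}Y_{a-1}(x)$. The zeros and poles of $Y_{a-1}$ alternate along the boundary of $\lambda^{a-1}$. A diagram containing a pole contains both neighboring zeros, so the zeros in the product outnumber the poles.

For $M_a=0$, this forces $\lambda^a\subset\lambda^{a-1}$. If all $M_a$ vanish, then $\mathsf C=1$. Thus $V$ lies in the ideal generated by the $M_a$. In particular, $V_0=0$ and $V_1$ does not involve $\eps$.

\subsection{Nekrasov's equations}
For $1\leq a\leq r+1$ and $0\leq j\leq r+1$, set
$$\Lambda_a(z)=\frac{Y_{a-1}(z+aK)}{Y_a(z+aK)}\prod_{c=a}^r\psi_c(z+cK)\,,\qquad \mathcal X_j(z)=\sum_{a_1<\ldots<a_j}\ \prod_{l=1}^j\Lambda_{a_l}(z-lK)\,.$$

\begin{lemma}[Nekrasov \cite{N}]\label{loop}
The coefficient of each monomial in $q$ and $t$ in $\langle\mathcal X_j(z)\rangle$ is a polynomial in $z$.
\end{lemma}

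\proof Consider the term of $\mathcal X_j$ indexed by a subset $A$. If $A$ contains both $a$ and $a+1$, the two factors $Y_a$ cancel. Otherwise $Y_a$ occurs at most once. The $h_a$ are independent, and $Y_0=z$ occurs only in numerators. So all poles are simple and come from a single step $1\leq a\leq r$.

Suppose $a=a_l\in A$ and $a+1\notin A$. The term has a pole at $z+(a-l)K=x$ for each addable box $x$ of $\lambda^a$. Pair it with the term for $\lambda^+$ in which $a$ is replaced by $a+1$ in $A$. That term has a pole at the same point, and this pairing accounts for all poles. Up to a common factor, the two residues are
$$\wt(\lambda)\,\frac{\psi_a(x)\,Y_{a-1}(x)}{Y_a'(x)}\qquad\text{and}\qquad\wt(\lambda^+)\,\frac{\Res_{z=x}Y_a^+(z+K)}{Y_{a+1}(x+K)}\,.$$
Their sum is zero by \eqref{add}. \qed

\subsection{The recursion}
We expand the functions $Y_a$ and $(z-x_c)^{-1}$ in powers of $z^{-1}$. The coefficients of monomials in $(\eps,M)$ then lie in $\QQ[t]((z))[[q]][q^{-1}]$, and statements below refer to these coefficients. Let
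$$\omega_{a,d}(z)=\delta_{a,(z-x)^{-2}}V_d\,,\qquad\omega_{0,d}=\omega_{r+1,d}=0\,.$$
Only the powers $z^{-2},z^{-3},\ldots$ occur in $\omega_{a,d}$.

\begin{lemma}\label{rec}
Each $\omega_{a,d}$ is a finite $\JJ$-linear combination of the functions $(z-x_c)^{-n}$ with $0\leq c\leq r$ and $n\geq1$.
\end{lemma}

\proof We use induction on $d$, starting from $V_0=0$. Let $\mathcal K$ be the ring of fractions $g(z)/\prod_c(z-x_c)^n$, where $g\in\mathsf R[[z]][q^{-1}]$ and all values $g^{(k)}(x_c)$ lie in $\JJ$. By partial fractions and Taylor expansion, the part of an element of $\mathcal K$ with negative powers of $z$ has the form stated in the Lemma.

A term of $\mathcal X_j$ is the product of a factor independent of $\lambda$, with coefficients in $\mathcal K$, and
$$\exp\Big(\eps_1\eps_2\sum_a\sum_{x\in\lambda^a}\theta_a(x)\Big)\,.$$
Each $\theta_a$ is a series in $\eps$ whose coefficients are multiples of $(z-x)^{-n}$ with $n\geq2$. Its leading term is $(z-x)^{-2}$ times the exponent of $Y_a$. With $\delta=\sum_a\delta_{a,\theta_a}$, the average of the exponential is
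$$\exp\Big(\sum_{n\geq1}\frac{(\eps_1\eps_2)^{n-1}}{n!}\,\delta^nV\Big)\,.$$

The ring $\JJ[(z-x_c)^{-1}]$ is stable under $\partial_z$ and under the variations $\delta_{a,(z-x)^{-n}}$. By induction, the contributions of $V_1,\ldots,V_{d-1}$ therefore lie in $\mathcal K$. In degree $0$, $\mathcal X_j$ is the $j$th elementary symmetric function of $p_1(z),\ldots,p_r(z),z$. In degree $d$, the only effect of $V_d$ is to multiply the $c$th of these arguments by $1+\omega_{c-1,d}-\omega_{c,d}$.

Fix $a\leq r$. The degree $d$ part of $\sum_j(-1)^jp_a(z)^{r+1-j}\langle\mathcal X_j(z)\rangle$ is thus
\begin{equation}\label{lin}
p_a\,(p_a-z)\prod_{c\leq r,\ c\neq a}(p_a-p_c)\cdot(\omega_{a,d}-\omega_{a-1,d})\ +\ \rho\,,\qquad\rho\in\mathcal K\,.
\end{equation}
By Lemma \ref{loop}, it contains no negative powers of $z$. The coefficient of $\omega_{a,d}-\omega_{a-1,d}$ is $(z-x_a)\,u(z)$, where $u$ is a unit of $\mathsf R[[z]][q^{-1}]$ and $u^{-1}\in\mathcal K$. On the other hand, $(z-x_a)(\omega_{a,d}-\omega_{a-1,d})$ contains only negative powers. It must equal the part of $-\rho/u$ with negative powers. Dividing by $z-x_a$ and summing over $a$ completes the induction. \qed

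\vskip.1in
For $d=1$, we may set $\eps=0$. Then $\rho/u=-(z-x_a)M_a/z$, and we find
$$\omega_{a,1}-\omega_{a-1,1}=M_a\Big(\frac1z-\frac1{z-x_a}\Big)\,.$$
If $\Theta'=\theta$, then $\delta_{a,\theta}V_d$ is the coefficient of $z^{-1}$ in $\Theta\,\omega_{a,d}$. This proves \eqref{V1}.

\subsection{Degrees $d\geq3$}
Let $\gamma_{ac}\in\JJ$ be the residue of $\omega_{a,d}$ at $x_c$. The residues sum to zero, so Lemma \ref{rec} gives
\begin{equation}\label{weak}
\delta_{a,\theta}V_d=\sum_{c=1}^r\gamma_{ac}\int_0^{x_c}\theta(x)\,dx\ +\ \text{a local form in }\theta\,.
\end{equation}
We claim that $\gamma_{ac}=0$.

Take $\theta,\eta\in\QQ[x]$, and apply $\delta_{b,\eta}$ to \eqref{weak}. The result is $\sum_c(\delta_{b,\eta}\gamma_{ac})\int_0^{x_c}\theta$ plus a local form in $\theta$. The two variations commute. Taking them in the other order gives a local form in $\theta$, because $\delta_{b,\eta}V_d\in\JJ$. By Hermite interpolation for $\Theta$, the forms $\int_0^{x_c}\theta$ and $\theta^{(n)}(x_c)$ are linearly independent over $\Frac\mathsf R$. Hence every variation of $\gamma_{ac}$ vanishes, and $\gamma_{ac}\in\QQ$.

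Now give $\eps$, $M$, $z$ and $q_r$ weight $1$, the other $q_a$ weight $0$, and $t_{a,n}$ weight $-n$. Each $\wt(\lambda)$ has weight $0$, and each $x_c$ has weight $1$. The coefficients of $V_d$ have weight $2-d$, so $\gamma_{ac}$ has weight $1-d\neq0$. Being constant, it is zero.

Finally, Euler's identity for this grading reads
$$(2-d)\,V_d=\delta_{r,1}V_d-\sum_a\delta_{a,\,x\psi_a'/\psi_a}V_d\,.$$
All first variations of $V_d$ are local, so the right side has coefficients in $\JJ$. This proves the last assertion of Proposition \ref{p2}.

\subsection{Degree $2$}
We know that $V_2$ is a combination of the monomials $M_aM_c$ and $M_aK$. Three specializations determine the coefficients.

\subsubsection{Rational curves}
Let $r=1$. By Lemma \ref{univ}, we may evaluate on $X=\mathbb P^2$ with $M$ the class of a line or a conic $C$. The tautological section of $M^{[m]}$ cuts out $C^{[m]}=\mathbb P^m$. On this locus, with $e=C^2$, we have $M^{[m]}=(e+1)\OO+(m-e-1)\OO(-1)$. By Lagrange inversion,
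\begin{align*}
\exp\int_XV_2&=\sum_m\int_{X^{[m]}}\mathsf e\big((M^{[m]})^\vee\big)\,\psi_1(M^{[m]})\\
&=\sum_m\,[x^m]\ \psi_1(x)^m\Big(\frac{\psi_1(0)}{\psi_1(x)}\Big)^{e+1}=\frac{(\psi_1(0)/x_1)^{e+1}}{1-\psi_1'(x_1)}\,.
\end{align*}
Here $M(M+K)/2=-1$ and $M(M-K)/2=e+1$. The values $e=1,4$ prove \eqref{V2} for $r=1$.

\subsubsection{One column}
Let $M_a=-\eps_1$, and let the other $M_c$ vanish. By ($\star$), $\lambda^c$ is empty for $c<a$. For $c\geq a$, it consists of the boxes $n\eps_2-\eps_1$ with $0\leq n<m_c$, where $m_a\geq\ldots\geq m_r$. Then
$$Y_c(z)=\frac{z\,(z+\eps_1-m_c\eps_2)}{z-m_c\eps_2}\,.$$
Writing $j_c=m_{c-1}-m_c$, induction with \eqref{add} gives
$$\wt(\lambda)=\frac{\prod_{n<m_r}p_a(n\eps_2-\eps_1)}{\eps_2^{m_r}\,m_r!}\cdot\prod_{c>a}\left[(-1)^{j_c}\binom{-K/\eps_2}{j_c}\prod_{n=m_c}^{m_{c-1}-1}\frac{p_a}{p_c}(n\eps_2-\eps_1)\right].$$
The first factor is the weight for a chain of length $1$ with $\psi_1=p_a$. Regard $x=m_r\eps_2$ as a variable. Up to terms of positive degree in $\eps$, the sum of the second factor over the $j_c$ is
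$$\prod_{c>a}\Big(1-\frac{p_a(x)}{p_c(x)}\Big)^{-K/\eps_2}.$$
For the chain of length $1$, the mean of $x$ is $x_a$ in degree $0$ by \eqref{V1}, and its $n$th cumulant has degree at least $n-1$. We may therefore substitute $x=x_a$. Since $-K/\eps_2=M_aK/\eps_1\eps_2$, we obtain the coefficients of $M_a^2$ and $M_aK$ in \eqref{V2}.

\subsubsection{Two columns}
Let $a<c$. Set $M_a=M_c=\eps_2=-\eps_1=\eta$, and let the other $M_b$ vanish. The tangent weights are multiples of $\eta$ by hook lengths, so they remain nonzero.

When $M_b=K=0$, exchanging $\lambda^b$ and $\lambda^{b-1}$ dualizes $E_b$. By ($\star$), only $\lambda^b=\lambda^{b-1}$ contributes, and then $E_b=T_b$. Again by ($\star$), $\lambda^a$ has at most one column and $\lambda^c$ has at most two. With $[n]=e^\eta+\ldots+e^{n\eta}$, we can write
$$B_a=[n]\,,\qquad B_c=[n_1]+[n_2]-[1]\,,\qquad n_1>n_2\geq0\,.$$
From \eqref{char},
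$$E_a=[n]^*\,,\qquad E_c=1+[n]+[n_1]^*+[n_2]^*-e^{(n-n_1)\eta}-e^{(n-n_2)\eta}\,.$$
So $\mathsf e(E_c)=0$ unless $\{n_1,n_2\}=\{n,n'\}$ for some $n'$. The products of the hook lengths of $\lambda^a$ and $\lambda^c$ are then $n!$ and $n!\,n'!/|n-n'|$. We obtain
$$\mathsf C=\sum_{n,n'\geq0}\frac{(n'-n)\,\eta}{p_c(\eta)}\cdot\frac{p_a(\eta)\cdots p_a(n\eta)}{\eta^n\,n!}\cdot\frac{p_c(\eta)\cdots p_c(n'\eta)}{\eta^{n'}\,n'!}\,.$$
Divide by the two one column series, in which only $M_a$ or only $M_c$ is nonzero. The quotient is $(x_c-x_a)/p_c(0)+O(\eta)$. Since $M_aM_c/\eps_1\eps_2=-1$, this gives the coefficient of $M_aM_c$ in \eqref{V2}. Proposition \ref{p2} follows. \qed

\section{Virtual Euler characteristics: Theorem \ref{t3}}

\subsection{A product formula}
Let $\beta=0$ and $\ell=0$. All the divisors $D_{ia}$ are empty, $H$ is a point, and $M_{ia}=K$. Let $T_I$ be the tangent space at $I$ of the variety of flags of type $s$ in $\CC^N$. Up to a monomial in $q$ independent of $I$, which we drop,
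$$Z_I=\left(\frac{c(T_I)}{\mathsf e(T_I)}\right)^{\chi(\OO_X)}\mathsf A_I^{K^2}\,,$$
where $\log\mathsf A_I$ is read from \eqref{V2} and \eqref{inter}.

For $b=b(i)$, equation \eqref{pR} gives
$$1-p_{ia}'(x_{ia})=x_{ia}\,\frac{R_{ab}'}{R_{ab}}(z_{ia})\,,\qquad \frac{p_{ia}}{p_{ic}}(x_{ia})=\frac{q_{ac}}{R_{ac}(z_{ia})}\,.$$
For $i,j\in I_b$, the terms \eqref{inter} add up to $K^2$ times
\begin{equation}\label{block}
-\sum_{a\leq c<b}g_{ij}(x_{jc}-x_{ia})+\sum_{a<b}\big[(b-a)\,g_{ij}(-x_{ia})-(b-a-1)\,g_{ij}(x_{ja})\big]\,.
\end{equation}
When $i=j$, the denominators of $f_{ii}(x)=\varphi(x)/x$ cancel the factors $x_{ia}$ and $x_{ic}-x_{ia}$ coming from \eqref{V2}. Therefore
\begin{equation}\label{prod}
\mathsf A_I=C\prod_{z\neq z'}\varphi(z'-z)^{\bullet}\cdot\prod_z\left[\frac{R_{ab}'(z)}{R_{ab}(z)}\prod_{a<c<b}\Big(1-\frac{q_{ac}}{R_{ac}(z)}\Big)\prod_j\varphi(z-w_j)^\bullet\,\varphi(w_j-z)^\bullet\right].
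\end{equation}
Here $C\in\QQ(w,q)$, the variables $z,z'$ run over the roots, and $(a,b)$ is the type of $z$. The exponents $\bullet$ are integers depending only on the types of the roots and on $b(j)$.

The blowup at $n$ points of the product of $\mathbb P^1$ with an elliptic curve has $p_g=\chi(\OO_X)=0$ and $K^2=-n$. So all power sums $\sum_I\mathsf A_I^{-n}$ lie in $\QQ[[w,q]]$, and each $\mathsf A_I^{-1}$ is integral over this normal ring. By Lemma \ref{sym}, it lies in the fraction field, hence in the ring. It is a unit, since it equals $1$ at $q=0$. As in Section \ref{limit}, $\mathsf A_I\in\FF_s[[w]]$. Permuting the weights permutes the $\mathsf A_I$ transitively, so they have a common value $\mathsf A\in\FF_s$ at $w=0$.

\subsection{Conjugates}
Let $\Omega$ be the splitting field over $\QQ(q)$ of the polynomials \eqref{poly}.

\begin{lemma}\label{conj}
If $\sigma\in\mathrm{Gal}(\Omega/\QQ(q))$ is not the identity on $\FF_s$, there is a discrete valuation $\mathsf v$ of $\Omega$, trivial on $\QQ$, with $\mathsf v(\sigma\mathsf A)\neq\mathsf v(\mathsf A)$.
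\end{lemma}

\proof At $w=0$, dropping the indices,
$$R(z)=\frac{z^\mu(z-1)^\nu}{(z+1)^{\mu+\nu}}\,,\qquad\frac{R'(z)}{R(z)}=\frac{(\mu+2\nu)z-\mu}{z(z^2-1)}\,.$$
Fix an ascent $\gamma$ and a valuation $\mathsf v$ over the divisor $q_\gamma=1$. Along this divisor, the degree of the polynomial \eqref{poly} for $\gamma$ drops by one, so exactly one of its roots $\xi_\infty$ has a pole. The others reduce to nonzero solutions of $R_\gamma=1$. Comparing $|z+1|$ with $|z|$ and $|z-1|$ shows that these satisfy $-\frac12\leq\mathrm{Re}\,z\leq0$. In particular, they are simple, and no two differ by $1$. The roots for the other ascents reduce to elements transcendental over $\QQ$.

Let $\xi,\xi'$ be distinct roots of the polynomials \eqref{poly}, belonging to ascents $\tau=(a,b)$ and $\tau'$. We claim that
\begin{equation}\label{factors}
\varphi(\pm\xi)\,,\qquad \frac{R_\tau'(\xi)}{R_\tau(\xi)}\,,\qquad\varphi(\xi'-\xi)\,,\qquad1-\frac{q_{ac}}{R_{ac}(\xi)}\quad(a<c<b)
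\end{equation}
are units at $\mathsf v$, except that the second has positive valuation when $\xi=\xi_\infty$.

The description of the reductions settles the first two expressions, and the third if $\gamma\in\{\tau,\tau'\}$. Otherwise, the third can fail to be a unit only if $\xi'\equiv\xi-e$ with $e\in\{0,1\}$. Then $q_\tau$ and $q_{\tau'}$ are algebraically dependent on the divisor, which forces $q_{\tau'}\equiv q_\tau^{\pm1}$. Hence $R_{\tau'}(z-e)=R_\tau(z)^{\pm1}$ identically. Evaluating at $z=-1$ shows that $e=0$ and that the sign is positive. For $\tau=\tau'$, this contradicts the separability of the reduced polynomial. For $\tau\neq\tau'$, we have $R_{\tau'}/R_\tau=R_\gamma^{\pm1}\neq1$, again a contradiction.

If the fourth expression is not a unit, then $R_{ac}(\xi)\equiv q_{ac}$ and $R_{cb}(\xi)\equiv q_{cb}$. These two monomials are then algebraically dependent on the divisor, so $\gamma$ is one of $(a,c)$, $(c,b)$, $(a,b)$. Thus $R_\gamma(\xi)\equiv1$, and $\xi$ reduces to a constant or to $\infty$. This makes both monomials constant on the divisor, which is impossible. The claim is proven. In particular, the expressions \eqref{factors} are nonzero.

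Next, we set $w=0$ in \eqref{prod}. By Hensel's lemma, $\mathsf P_{ab}$ has a monic factor over $\QQ(q)[[w]]$ reducing to $z^{\min(s_a,s_b)}$, and this factor divides $\mathsf W_{ab}$. The other roots of $\mathsf W_{ab}$ lie in $\Omega[[w]]$ and reduce to $\Sigma_{ab}$. Write $\mathsf A_I=\mathsf A'\mathsf A''$, where $\mathsf A''$ consists of the factors which involve at least one root of the second kind.

By symmetry, $\mathsf A'\in\Frac\big(\QQ(q)[[w]]\big)$, and $\mathsf A''$ is a unit of $\Omega[[w]]$. So $\mathsf A'\in\Omega[[w]]$, and the projection argument of Section \ref{limit} gives $\mathsf A'\in\QQ(q)[[w]]$. Thus $\mathsf A$ is an element of $\QQ(q)$ times a monomial in the expressions \eqref{factors}, with roots taken from the sets $\Sigma_\tau$. For each $\xi\in\Sigma_\tau$, the factor $R_\tau'(\xi)/R_\tau(\xi)$ has exponent $1$.

Choose $\gamma$ with $\sigma\Sigma_\gamma\neq\Sigma_\gamma$. Since \eqref{poly} is irreducible, we can choose $\mathsf v$ so that $\xi_\infty\in\sigma\Sigma_\gamma\setminus\Sigma_\gamma$. Then $\mathsf v(\sigma\mathsf A)>\mathsf v(\mathsf A)$. \qed

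\subsection{Proof of Theorem \ref{t3}}
If $\chi(\OO_X)=0$, the series is a positive integer times $\mathsf A^{K^2}$. Part (i) follows from Lemma \ref{conj}.

If $\chi(\OO_X)=1$, the series is $\mathsf A^{K^2}\,\mathsf p(K^2)$. Here $\mathsf p(e)$ is the coefficient of $\eta^0$ in
$$\sum_I\frac{c(T_I)}{\mathsf e(T_I)}\Big(\frac{\mathsf A_I}{\mathsf A}\Big)^e\qquad\text{at}\quad w_j=j\eta\,.$$
It is a polynomial in $e$ over $\FF_s$. It is nonzero, because $\mathsf p(0)$ is the Euler characteristic of the flag variety.

Take $\sigma$ and $\mathsf v$ as in Lemma \ref{conj}. For all but finitely many integers $e$, the valuations of $\mathsf p(e)$ and $\sigma\mathsf p(e)$ are finite and independent of $e$. So $\sigma$ fixes $\mathsf A^e\,\mathsf p(e)$ for only finitely many $e$. There are finitely many $\sigma$, and (ii) follows. \qed

\subsection{Example}\label{example}
Let $X$ be any surface, with $s=(0,\ldots,0,N)$, $\beta=0$ and $\ell=0$. Put $u_a=q_a\cdots q_r$. At $w=0$, the values $\varphi(z_{ia})$ are the $N$th roots of $u_a$.

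Write $\mathsf A_N(q)^{K^2}$ for the series with $r=1$, which was calculated in \cite{OP}. In general, \eqref{V2} and \eqref{block} give a factor $\mathsf A_N(u_a)$ for each step. For each pair $a<c$, they give the further factor
$$(u_c-u_a)^N\prod_{i,j}\frac{1+z_{ia}}{(1-z_{ia})\,\varphi(z_{jc}-z_{ia})}=\prod_{i,j}\big(1-\varphi(z_{jc})\,\varphi(-z_{ia})\big)\,.$$
The equality uses $(u_c-u_a)^N=\prod_{i,j}(\varphi(z_{jc})-\varphi(z_{ia}))$. If $v=\varphi(z)$, then $\varphi(-z)=v/(2v-1)$. The series of virtual Euler characteristics is therefore
$$\left[\prod_{a=1}^r\mathsf A_N(u_a)\cdot\prod_{a<c}\ \prod_{v^N=u_a}\Big(1-\frac{u_au_c}{(2v-1)^N}\Big)\right]^{K^2}.$$
For $N=1$, we have $\mathsf A_1(u)=(1-u)^2/(1-2u)$, and we obtain \eqref{nested}.

\end{document}
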